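\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={black},citecolor={black}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{property}{Property $L_n$}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\PSH}{\mathrm{PSH}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

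\title{A short proof of the volume identity\\ for transcendental Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang proved that the Okounkov body of a big $(1,1)$-class $\xi$ on an $n$-dimensional compact K\"ahler manifold has Euclidean volume $\vol(\xi)/n!$. We give a short proof from classical tools. One inequality follows from the comparison principle in a single chart. The other follows by induction from an envelope estimate and an explicit extension of potentials from a hypersurface. We assume no theorem on restricted volumes or on derivatives of the volume, and we never lift the flag to a modification.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume of a big line bundle $L$ on a projective manifold of dimension $n$ can be read off from a convex set. One records the successive orders of vanishing of the sections of $kL$ along a flag, divides by $k$, and takes the closure of the resulting subset of $\RR^n$. By work of Okounkov \cite{Oko96}, Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} and Kaveh--Khovanskii \cite{KK12}, this is a convex body of volume $\vol(L)/n!$.

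Boucksom \cite{Bou02} defined the volume of an arbitrary real $(1,1)$-class, and Lazarsfeld--Musta\c{t}\u{a} asked whether it too is the volume of a convex body \cite[p.~831]{LM09}. Deng \cite{Den17} proposed a candidate, built from currents and their Lelong numbers.

To describe it, fix a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$ and a flag
\[
Y_\bullet=(X=Y_0\supset Y_1\supset\dots\supset Y_n=\{q\})
\]
of connected closed submanifolds, with $Y_i$ of codimension $i$. For a closed positive $(1,1)$-current $T$ with analytic singularities, let $\nu_1$ be its generic Lelong number along $Y_1$. The current $(T-\nu_1[Y_1])|_{Y_1}$ is of the same kind, so the procedure can be repeated on $Y_1$. After $n$ steps it produces a vector $\nu(T)=(\nu_1,\dots,\nu_n)$. The \emph{Okounkov body} of a big class $\xi\in H^{1,1}(X,\RR)$ is
\[
\Delta(\xi)\coloneqq\overline{\{\nu(T): T\in\xi \text{ is positive with analytic singularities}\}}\subset\RR^n .
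\]
Our purpose is to give a simpler proof of the following theorem of Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang. Deng had conjectured it and proved it for surfaces.

\begin{theorem}[{\cite[Theorem 1.1]{DRWXZ}}]\label{thm:main}
For every big class $\xi$ and every flag $Y_\bullet$ on $X$,
\begin{equation}\label{eq:main}
\vol_{\RR^n}(\Delta(\xi))=\frac{1}{n!}\vol(\xi).
\end{equation}
\end{theorem}

If $\xi$ is pseudoeffective but not big, one sets $\Delta(\xi)\coloneqq\bigcap_{\varepsilon>0}\Delta(\xi+\varepsilon\{\omega\})$. Taking a limit gives:

\begin{corollary}[{\cite[Corollary 1.2]{DRWXZ}}]\label{cor:main}
Every pseudoeffective class satisfies \eqref{eq:main}.
\end{corollary}

The only earlier proof known to us is the one in \cite{DRWXZ}; see also \cite[\S10.4]{Xia26} for the surrounding theory. It identifies the volumes of the slices of $\Delta(\xi)$ with restricted volumes. These are then integrated by means of Witt Nystr\"om's formula for the derivative of the volume along a hypersurface, a substantial theorem in its own right \cite{WN21}. (Vu \cite{Vu23} gave a second proof of that formula, and Tosatti \cite{Tos26} has recently proved differentiability in all directions.) To compute the slices one must extend currents from $Y_1$ to $X$. The extension theorem of \cite{DRWXZ} is for K\"ahler classes, so it is applied on modifications of $X$. This in turn requires lifting the flag by functorial resolution, a transformation rule for $\nu$, and an $L^2$ argument showing that certain direct images have analytic singularities.

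We avoid these steps by proving the two inequalities in \eqref{eq:main} separately. The inequality $\leq$ is local. After a weighted rescaling at $q$, a maximum of finitely many potentials stays within bounded distance of a toric function, and the comparison principle bounds its mass from below.

The inequality $\geq$ is proved by induction on $n$. We approximate the least singular potential with a given Lelong number along $Y_1$ \emph{from above}, by a potential $\psi$ with analytic singularities. On a resolution of $\psi$ this gives a nef class that dominates the class under study. A short envelope argument then shows that the volume decreases, as the Lelong number grows, at a rate of at most $n$ times the mass of $\psi|_{Y_1}$. By induction, this mass is accounted for by potentials on $Y_1$ that are, up to a small loss, more singular than $\psi|_{Y_1}$. We extend them on $X$ itself, using the next result. Here $\cH(X,\theta)$ is the set of $\theta$-psh functions $u$ with analytic singularities such that $\e^u$ is H\"older continuous, and $u\preceq v$ means $u\leq v+O(1)$.

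\begin{theorem}\label{thm:ext}
Let $\theta$ be a smooth closed real $(1,1)$-form on $X$, and let $Y\subset X$ be a connected smooth hypersurface. Suppose that $\psi\in\cH(X,\theta)$ and $v\in\cH(Y,\theta|_Y)$ satisfy $v\preceq\psi|_Y$. Then for every $\varepsilon\in(0,1)$ there is $u\in\cH(X,\theta+\varepsilon\omega)$ with
\[
u|_Y=v,\qquad u\preceq(1-\varepsilon)\psi .
\]
\end{theorem}

The class of $\theta$ need not be K\"ahler, or even nef. For this reason modifications enter our argument only in computations of masses and Lelong numbers.

We take the following for granted, and recall what is needed in Section~\ref{sec:prelim}: Bedford--Taylor theory, the basic properties of the volume, resolution of singularities, and the theorems of Siu, Brian\c{c}on--Skoda and Demailly. No result of \cite{DRWXZ,WN21,Vu23,Tos26} is used.

\paragraph{Sources of the ideas.}
Induction by slicing, with potentials of prescribed singularities on the hypersurface, is the strategy of \cite{DRWXZ}. The partial Okounkov bodies involved go back to Xia \cite{Xia21}.

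Theorem~\ref{thm:ext} is a relative version of \cite[Theorem~1.3]{DRWXZ}, which builds on Collins--Tosatti \cite{CT14}. From \cite[\S6]{DRWXZ} we take the idea that H\"older continuity of $\e^v$ makes Richberg's gluing \cite{Ric68} possible. What we add is the truncation \eqref{eq:Phi}, and the use of the Brian\c{c}on--Skoda theorem to identify its singularities. For other extension theorems see \cite{WZ20,NPSWZ26}.

The envelope argument in Lemma~\ref{lem:slope} is adapted from Witt Nystr\"om \cite{WN19}. It was already refined by Vu \cite{Vu23} in order to bound derivatives of the volume. Proposition~\ref{prop:slope} is a version of one half of the formula of \cite{WN21,Vu23}, which we prove in full. Inequality \eqref{eq:diamond} resembles the diamond inequality of \cite{DDL21}.

The weighted rescaling in Section~\ref{sec:body} is familiar for line bundles \cite{And13,WN15}. The inequality it yields can also be extracted from the iterated toric degenerations of \cite[\S8]{DRWXZ}.

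\section{Preliminaries}\label{sec:prelim}

We put $\ddc=\sqrt{-1}\partial\bar\partial/2\pi$. The letter $\theta$ always denotes a smooth closed real $(1,1)$-form, and $\theta_u\coloneqq\theta+\ddc u$. The set $\PSH(X,\theta)$ consists of the quasi-plurisubharmonic (qpsh) functions $u\not\equiv-\infty$ with $\theta_u\geq0$. We write $\nu(u,E)$ for the generic Lelong number along a prime divisor $E$, normalized by $\nu(\log|z_1|^2,\{z_1=0\})=1$.

For an effective $\RR$-divisor $D$ we fix a smooth form $\eta_D$ and a qpsh function $\rho_D\leq0$ with
\[
[D]=\eta_D+\ddc\rho_D .
\]
If $D$ is prime, then $\e^{\rho_D}$ is the squared norm of a defining section, so it is smooth. By Siu's theorem \cite{Siu74}, a function $u\in\PSH(X,\theta)$ satisfies $\theta_u\geq[D]$ exactly when $\nu(u,E)\geq\ord_ED$ for every component $E$ of $D$. This is also equivalent to $u\preceq\rho_D$.

\begin{definition}
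A qpsh function has \emph{analytic singularities} if locally it equals $c\log\sum_l|f_l|^2+O(1)$, with $c\in\QQ_{>0}$ and finitely many holomorphic functions $f_l$. A function $g$ with values in $[-\infty,\infty)$ is \emph{exp-H\"older} if $\e^g$ is locally H\"older continuous. We denote by $\cA(X,\theta)$ the set of $\theta$-psh functions with analytic singularities, and by $\cH(X,\theta)$ the set of its exp-H\"older elements.
\end{definition}

One may replace $(c,f_l)$ by $(c/m,f_l^m)$, so any two functions with analytic singularities can be written with the same $c$. It follows that analytic singularities are preserved by sums, maxima and positive rational multiples. The exp-H\"older property is preserved by these operations and also by minima.

The Brian\c{c}on--Skoda theorem \cite{BS74} will be used in the following form. If germs $f,\gamma_1,\dots,\gamma_p$ of holomorphic functions in at most $n$ variables satisfy $|f|^2\leq C\sum_i|\gamma_i|^2$, then
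\begin{equation}\label{eq:BS}
f^{m+n}\in(\gamma_1,\dots,\gamma_p)^m\qquad\text{for all }m\geq1.
\end{equation}

\paragraph{Monge--Amp\`ere masses.}
Products of currents are non-pluripolar products. The volume of a big class is the supremum of $\int_XT^n$ over the K\"ahler currents $T$ with analytic singularities in the class. Other classes have volume zero.

\begin{theorem}[{\cite{Bou02}, \cite[\S1]{BEGZ10}}]\label{thm:vol}
The volume is continuous on $H^{1,1}(X,\RR)$, and $\vol^{1/n}$ is positive and concave on the big cone. For every class $\alpha$,
\[
\vol(\alpha)=\sup\Big\{\int_XT^n: T\in\alpha\text{ is a closed positive current}\Big\},
\]
where $\sup\varnothing=0$. If $\alpha$ is big, every current with minimal singularities in $\alpha$ attains the supremum.
\end{theorem}

We use the following facts about locally bounded psh functions \cite{BT82,BT87}.
\begin{enumerate}[label=(BT\arabic*),leftmargin=*]
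\item The Monge--Amp\`ere operator is weakly continuous along decreasing sequences with locally bounded limit.
\item (Comparison principle) If $u,v$ are bounded and psh on $\Omega\Subset\CC^n$ and $\liminf_{z\to\partial\Omega}(u-v)\geq0$, then $\int_{\{u<v\}}(\ddc v)^n\leq\int_{\{u<v\}}(\ddc u)^n$.
\item (Balayage) Let $u$ be the largest $\theta$-psh function below a function $g$. On an open set where $g$ is continuous and $u$ is locally bounded, $\theta_u^n$ is carried by $\{u=g\}$.
\item If $u\leq g$ are both psh and locally bounded, then $\mathbf 1_{\{u=g\}}(\ddc u)^n\leq(\ddc g)^n$.
\end{enumerate}
For (BT4), note that $(\ddc\max\{u+\delta,g\})^n\geq\mathbf 1_{\{u=g\}}(\ddc u)^n$ by plurifine locality, and let $\delta\searrow0$.

\paragraph{Resolution and regularization.}
Let $\varphi\in\cA(X,\theta)$. A \emph{resolution} of $\varphi$ is a composition $\pi\colon Z\to X$ of blow-ups with smooth centers such that
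\[
\varphi\circ\pi=\rho_{D_\varphi}+O(1)
\]
for an effective $\QQ$-divisor $D_\varphi$ on $Z$. By Hironaka's theorem (see \cite{Wlo09}), finitely many functions with analytic singularities have a common resolution, and the strict transform of a given hypersurface can be made smooth.

The manifold $Z$ is K\"ahler. Pullback is a bijection from $\PSH(X,\theta)$ to $\PSH(Z,\pi^*\theta)$. Non-pluripolar masses are unchanged by pullback and by the removal of a divisorial part. The current $\pi^*\theta_\varphi-[D_\varphi]$ is positive with locally bounded potentials, so its class is nef \cite{Dem92}.

\begin{theorem}[{Demailly \cite[\S3]{Dem92}; see also \cite[Theorem 3.2]{DP04}}]\label{thm:reg}
Let $V\in\PSH(X,\theta)$ and $\sigma>0$. For all large $k$ there is $\psi_k\in\cH(X,\theta+\sigma\omega)$ such that $V\preceq\psi_k$ and locally $\psi_k=\frac1k\log\sum_l|f_l|^2+O(1)$. Here the $f_l$ generate the ideal of holomorphic germs $f$ for which $|f|^2\e^{-kV}$ is integrable.
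\end{theorem}

The exp-H\"older property is part of the construction. Indeed, $\psi_k$ is glued by smooth cut-off functions from logarithms of local Bergman kernels, and these kernels are real analytic.

\begin{lemma}\label{lem:reg}
Let $Y$ be a connected smooth hypersurface and $\varphi\in\cA(X,\theta)$. Suppose that $V\in\PSH(X,\theta)$ satisfies $V\preceq\varphi$, and put $t=\nu(V,Y)$. For every $\sigma\in(0,1)$ there is $\psi\in\cH(X,\theta-t\eta_Y+\sigma\omega)$ with $\psi|_Y\not\equiv-\infty$ and
\[
V\preceq\psi+t\rho_Y\preceq(1-\sigma)\varphi .
\]
\end{lemma}

\begin{proof}
By Siu's theorem, $V-t\rho_Y$ extends to a $(\theta-t\eta_Y)$-psh function. Let $\psi_k$ be its approximants from Theorem~\ref{thm:reg}. Then $V\preceq\psi_k+t\rho_Y$, so $\nu(\psi_k,Y)=0$. As $\psi_k$ has analytic singularities, $\psi_k|_Y\not\equiv-\infty$.

Let $\pi$ be a resolution of $\varphi$, with Jacobian $J$, and let $E$ be a component of $D_\varphi$. Since $V\preceq\varphi$, the functions $|f_l|^2\e^{kt\rho_Y-k\varphi}$ are locally integrable. Changing variables near a general point of $E$ gives
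\[
\ord_E(f_l\circ\pi)+kt\ord_E(\pi^*Y)+\ord_EJ+1>k\ord_ED_\varphi .
\]
Thus $\nu((\psi_k+t\rho_Y)\circ\pi,E)\geq\ord_ED_\varphi-O(1/k)$. For large $k$ this exceeds $(1-\sigma)\ord_ED_\varphi$ for each of the finitely many components $E$. By Siu's theorem, $\psi=\psi_k$ then satisfies the second inequality.
\end{proof}

\section{Transcendental Okounkov bodies}\label{sec:body}

In this section we describe $\nu$ in coordinates and prove the inequality $\leq$ in \eqref{eq:main}.

\paragraph{The valuation.}
Choose coordinates centered at $q$ in which $Y_i=\{z_1=\dots=z_i=0\}$. Let $u\in\cA(X,\theta)$ be equal to $c\log\sum_l|f_l|^2+O(1)$ near $q$. Let $b\in\NN^n$ be the lexicographically smallest exponent occurring in the Taylor series of the $f_l$. Then
\begin{equation}\label{eq:lex}
\nu(u)\coloneqq\nu(\theta_u)=cb .
\end{equation}
Indeed, $\nu(u,Y_1)=cb_1$. The current $(\theta_u-cb_1[Y_1])|_{Y_1}$ has the singularities defined by $c$ and the functions $(f_l/z_1^{b_1})|_{Y_1}$, whose smallest exponent is $(b_2,\dots,b_n)$. So \eqref{eq:lex} follows by induction.

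In particular, $\nu(u)$ is rational and does not depend on $\theta$. The map $\nu$ is additive and $\QQ_{>0}$-homogeneous. For a big class $\xi=\{\theta\}$, the set $\Delta(\xi)=\overline{\nu(\cA(X,\theta))}$ is therefore convex.

\paragraph{The upper bound.} Only the behavior of potentials near $q$ matters here.

\begin{proposition}\label{prop:upper}
If $\xi=\{\theta\}$ is big, then $n!\vol_{\RR^n}(\Delta(\xi))\leq\vol(\xi)$.
\end{proposition}

\begin{proof}
The convex hull of the countable set $\nu(\cA(X,\theta))$ is an increasing union of polytopes with vertices in that set. Being convex, it has the same measure as its closure $\Delta(\xi)$. So let $u_1,\dots,u_r\in\cA(X,\theta)$, and let $P$ be the convex hull of the points $a_j=\nu(u_j)$. It suffices to show that $n!\vol_{\RR^n}(P)\leq\vol(\xi)$. We may assume that $P$ has an interior point $a$.

For $\zeta\in(\CC^*)^n$ write $x(\zeta)=(\log|\zeta_1|^2,\dots,\log|\zeta_n|^2)$ and
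\[
H(\zeta)\coloneqq\max_j\,(a_j-a)\cdot x(\zeta).
\]
This is a continuous psh exhaustion function on $(\CC^*)^n$, and it vanishes on the torus $\mathbb T=\{x=0\}$. As a convex function of $x$, it has subdifferential $P-a$ at the origin. The usual relation between the real and complex Monge--Amp\`ere operators \cite[Lemma~2.2]{CGSZ19} gives
\[
\int_{\mathbb T}(\ddc H)^n=n!\vol_{\RR^n}(P).
\]

Write $a_j=c_jb^{(j)}$ as in \eqref{eq:lex}. Choose an integer $M$ larger than the sum of the entries of each $b^{(j)}$, and put $p=(M^{n-1},\dots,M,1)$. Then $p\cdot b>p\cdot b^{(j)}$ whenever $b\in\NN^n$ is lexicographically larger than $b^{(j)}$. For $s>0$ let $\iota_s(\zeta)=(s^{p_1}\zeta_1,\dots,s^{p_n}\zeta_n)$. If the $f_l$ define the singularities of $u_j$, it follows that
\[
s^{-2p\cdot b^{(j)}}\sum_l|f_l\circ\iota_s|^2\longrightarrow\kappa_j\big|\zeta^{b^{(j)}}\big|^2\qquad\text{as }s\to0,
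\]
locally uniformly on $\CC^n$, with $\kappa_j>0$. Write $\theta=\ddc h$ near $q$, and set
\[
U_s\coloneqq\max_j\,\big(u_j-(p\cdot a_j)\log s^2\big)\in\PSH(X,\theta),\qquad
H_s\coloneqq(U_s+h)\circ\iota_s-a\cdot x .
\]
The convergence above gives a constant $C$ with the following property. On any given open set $\Omega\Subset(\CC^*)^n$, the function $H_s$ is defined, psh and satisfies $|H_s-H|<C$, once $s$ is small enough. The constant $C$ does not depend on $\Omega$.

Fix $\lambda\in(0,1)$ and take $\Omega=\{(1-\lambda)H<2C\}$. Then $H_s<\lambda H+C$ on $\mathbb T$, while $\liminf(H_s-\lambda H-C)\geq0$ at $\partial\Omega$. The map $\iota_s$ is injective and $a\cdot x$ is pluriharmonic. So (BT2) and Theorem~\ref{thm:vol} give
\[
\lambda^n\,n!\vol_{\RR^n}(P)\leq\int_\Omega(\ddc H_s)^n\leq\int_X\theta_{U_s}^n\leq\vol(\xi).
\]
Now let $\lambda\nearrow1$.
\end{proof}

\section{Partial Okounkov bodies}

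For the induction we need a form of the opposite inequality in which singularities are prescribed. We use a variant of the partial Okounkov bodies of \cite{Xia21,DRWXZ} that allows a small loss, both in positivity and in the singularities.

\begin{definition}
For $\varphi\in\cA(X,\theta)$ and $\varepsilon\in(0,1)$, put
\[
\Delta_\varepsilon(\theta;\varphi)\coloneqq\overline{\{\nu(u):u\in\cH(X,\theta+\varepsilon\omega),\ u\preceq(1-\varepsilon)\varphi\}}\subset\RR^n .
\]
\end{definition}

\begin{property}
For all $(X,\omega,Y_\bullet)$ of dimension $n$, all $\theta$, all $\varphi\in\cA(X,\theta)$ and all $\varepsilon\in(0,1)$,
\[
n!\vol_{\RR^n}(\Delta_\varepsilon(\theta;\varphi))\geq\int_X\theta_\varphi^n .
\]
\end{property}

When $X$ is a point, potentials are constants and both sides equal $1$. So $L_0$ holds.

\begin{lemma}\label{lem:lower}
Property $L_n$ implies that $n!\vol_{\RR^n}(\Delta(\xi))\geq\vol(\xi)$ for every big class $\xi$ in dimension $n$.
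\end{lemma}

\begin{proof}
Let $\theta_\varphi\in\xi$ be a K\"ahler current with analytic singularities. For small $\varepsilon$ we have $\varphi\in\cA(X,\theta-\varepsilon\omega)$, and $\Delta_\varepsilon(\theta-\varepsilon\omega;\varphi)\subseteq\Delta(\xi)$ by definition. Hence
\[
n!\vol_{\RR^n}(\Delta(\xi))\geq\int_X(\theta_\varphi-\varepsilon\omega)^n .
\]
By multilinearity, the right-hand side tends to $\int_X\theta_\varphi^n$ as $\varepsilon\to0$. Take the supremum over $\varphi$.
\end{proof}

\section{Extension of potentials}

We now prove Theorem~\ref{thm:ext}. The obvious local extensions of $v$, which are constant in a transverse direction up to a smooth term, need not lie below $\psi$ and need not be close to each other. By H\"older continuity, both defects essentially disappear in a thin cusp around $Y$. Outside that cusp we replace the local extensions by a global potential.

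\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Write $\rho=\rho_Y$. For positive integers $m$ and $N$, put
\[
\lambda\coloneqq\frac{m}{m+n},\qquad w\coloneqq\lambda^2\psi+(1-\lambda)\frac{\rho}{N}.
\]
Then $\theta+\ddc w\geq(1-\lambda^2)\theta-(1-\lambda)\eta_Y/N$. Fix $m$ so large that $\lambda^2\geq1-\varepsilon$ and $w\in\cH(X,\theta+\frac\varepsilon2\omega)$ for every $N$. The integer $N$ will be chosen last. After adding constants to $\psi$ and $v$, we may assume that
\[
\lambda\psi\leq-1,\qquad v\leq\lambda\psi|_Y-1 .
\]

\emph{Step 1: a truncation.} For a function $g$ on an open subset of $X$, define
\begin{equation}\label{eq:Phi}
\Phi(g)\coloneqq\max\{w,\min\{\lambda\psi,g\}\}.
\end{equation}
At a point where $\Phi(g)>w$, the number $y=\min\{\lambda\psi,g\}$ is finite and satisfies $y>w\geq\lambda y+(1-\lambda)\rho/N$. Therefore
\begin{equation}\label{eq:cusp}
\rho/N<\min\{-1,g\}\qquad\text{on }\{\Phi(g)>w\}.
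\end{equation}

Let $g,g'$ be exp-H\"older on a neighborhood of a compact set $K$, with $g\leq g'$ along $Y$, and let $\delta>0$. We claim that for all large $N$,
\begin{align}
g&\leq g'+\delta&&\text{on }K\cap\{\Phi(g)>w\},\label{eq:key1}\\
\Phi(g)&\leq\Phi(g')+\delta&&\text{on }K.\label{eq:key2}
\end{align}
The function $\e^\rho$ is comparable to the squared distance to $Y$. So H\"older continuity gives $C,\kappa>0$, independent of $N$, with $\e^g\leq\e^{g'}+C\e^{\kappa\rho}$ on $K$. If $\kappa N>1$, then on $\{\Phi(g)>w\}$ we have by \eqref{eq:cusp}
\[
\kappa\rho=\frac\rho N+(\kappa N-1)\frac\rho N\leq g+1-\kappa N .
\]
Hence $(1-C\e^{1-\kappa N})\e^g\leq\e^{g'}$ on $K\cap\{\Phi(g)>w\}$, which proves \eqref{eq:key1}. Inequality \eqref{eq:key2} follows from \eqref{eq:key1} where $\Phi(g)>w$, and it is trivial where $\Phi(g)=w$.

\emph{Step 2: two local extensions.} Near a point of $Y$, write
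\[
\psi=c\log\sum_i|\gamma_i|^2+O(1),\qquad v=c\log\sum_l|f_l|^2+O(1)
\]
with the same $c$. Since $v\preceq\psi|_Y$, we can apply \eqref{eq:BS} on $Y$. It shows that $f_l^{m+n}$ is the restriction of a germ $F_l$ on $X$ that lies in the $m$-th power of the ideal generated by the $\gamma_i$. The function $\hat v=\frac{c}{m+n}\log\sum_l|F_l|^2$ is exp-H\"older and satisfies
\begin{equation}\label{eq:vhat}
\hat v|_Y=v+O(1),\qquad\hat v\leq\lambda\psi+O(1).
\end{equation}

Choose coordinate polydiscs $U_j\Subset U_j'$, $1\leq j\leq r$, such that the $U_j$ cover $Y$. We take them so small that on $U_j'$ we have $Y=\{z_1=0\}$, $\theta=\ddc h_j$, and a function $\hat v_j$ as in \eqref{eq:vhat}. With $p_j(z)=(0,z_2,\dots,z_n)$, put
\[
v_j\coloneqq(v+h_j)\circ p_j-h_j .
\]
This function is $\theta$-psh and exp-H\"older on $U_j'$, and it equals $v$ on $Y$.

Choose $M$ so that $U_0\coloneqq\{\rho>-M\}$ and $U_1,\dots,U_r$ cover $X$. Choose smooth functions $\chi_j\colon X\to[0,1]$, compactly supported in $U_j$, with $\max_{0\leq j\leq r}\chi_j=1$. Fix $\delta\in(0,1)$ with $2\delta\,\ddc\chi_j\geq-\frac\varepsilon2\omega$ for all $j$.

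\emph{Step 3: the local pieces.} Put $u_0\coloneqq w$ on $U_0$, and $u_j\coloneqq\Phi(v_j)$ on $U_j$ for $j\geq1$. Each $u_j$ is exp-H\"older, is at most $\lambda^2\psi$, and equals $v$ on $Y\cap U_j$. For large $N$ the following also hold.
\begin{enumerate}[(a)]
\item \emph{Each $u_j$ is $(\theta+\frac\varepsilon2\omega)$-psh.} For $j\geq1$, apply \eqref{eq:key1} with $g=v_j$ and $g'=\lambda\psi-1$. It gives $u_j=v_j$ on the open set $\{u_j>w\}$. At every other point, the continuous function $u_j$ is touched from below by $w$. So, after adding a local potential of $\theta+\frac\varepsilon2\omega$, it satisfies the sub-mean value inequality on small circles around each point.
\item \emph{Each $u_j$ has analytic singularities.} For $j\geq1$, apply \eqref{eq:key2} in both directions to $v_j$ and $\hat v_j$, shifted by suitable constants. Together with \eqref{eq:vhat}, this gives
\[
u_j=\Phi(\hat v_j)+O(1)=\max\{w,\hat v_j\}+O(1).
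\]
\item \emph{We have $u_i\leq u_j+\delta$ on $U_i\cap U_j$.} For $i,j\geq1$ this is \eqref{eq:key2}. If $N\geq M$, then $u_j=w=u_0$ on $U_0\cap U_j$ by \eqref{eq:cusp}.
\end{enumerate}

\emph{Step 4: gluing.} Fix such an $N$ and define
\[
u(x)\coloneqq\max_{j:\,x\in U_j}\big(u_j(x)+2\delta\chi_j(x)\big)-2\delta .
\]
Given $x\in X$, pick $j$ with $\chi_j(x)=1$. If $\chi_i(x)=0$, then $\chi_j-\chi_i>\frac12$ near $x$. By (c), the $i$-th term is at most the $j$-th there, wherever it is defined. So near $x$ the maximum may be taken over the indices $i$ with $\chi_i(x)>0$, and all these terms are defined on a neighborhood of $x$.

By (a), (b) and the choice of $\delta$, it follows that $u\in\cH(X,\theta+\varepsilon\omega)$. Finally, $u|_Y=v$ and $u\leq\lambda^2\psi\leq(1-\varepsilon)\psi$.
\end{proof}

\section{The volume identity}

It remains to prove $L_n$. We first bound the rate at which the volume decreases in the direction of a divisor, in terms of a larger nef class.

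\begin{lemma}\label{lem:slope}
Let $Z$ be a connected compact K\"ahler manifold of dimension $n$. Let $W$ be a prime divisor and $F$ an effective $\RR$-divisor with $W\not\subset\supp F$. If $\alpha$ is big, and $\beta$ and $\beta-\alpha-\{F\}$ are nef, then
\[
\limsup_{s\searrow0}\frac{\vol(\alpha)-\vol(\alpha-s\{W\})}{s}\leq n\,\beta^{n-1}\cdot\{W\}.
\]
\end{lemma}

\begin{proof}
The right-hand side is continuous in $\beta$. So after adding a small K\"ahler class to $\beta$, we may assume that there are K\"ahler forms $\omega_1\in\beta$ and $\omega_2\in\beta-\alpha-\{F\}$. Then $\theta\coloneqq\omega_1-\omega_2-\eta_F$ represents $\alpha$. Let $s>0$ be so small that $\omega_1-s\eta_W>0$ and $\alpha-s\{W\}$ is big. It suffices to prove that
\begin{equation}\label{eq:diamond}
\vol(\alpha)-\vol(\alpha-s\{W\})\leq\beta^n-(\beta-s\{W\})^n .
\end{equation}

For $\delta>0$ consider the smooth form
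\[
\Omega_\delta\coloneqq\omega_1+s\,\ddc\log(\e^{\rho_W}+\delta)\geq\omega_1-\frac{\e^{\rho_W}}{\e^{\rho_W}+\delta}\,s\eta_W>0 ,
\]
and the functions
\[
g_\delta\coloneqq s\log(\e^{\rho_W}+\delta)-\rho_F,\qquad
u_\delta\coloneqq\sup\{u\in\PSH(Z,\theta):u\leq g_\delta\}.
\]
The obstacle $g_\delta\colon Z\to(-\infty,+\infty]$ is continuous, bounded below, and finite off $\supp F$. Hence $u_\delta$ is $\theta$-psh and has minimal singularities.

Choose $v\in\cA(Z,\theta-s\eta_W)$ with $v\leq0$. Then $u_\delta\geq v+s\rho_W$. As $\delta\searrow0$, the functions $u_\delta$ therefore decrease to some $u\in\PSH(Z,\theta)$ that is locally bounded on the Zariski open set
\[
U\coloneqq Z\setminus\big(W\cup\supp F\cup\{v=-\infty\}\big).
\]
Off $\supp F$ we have $u\leq s\rho_W-\rho_F$, so $\nu(u,W)\geq s$. Thus $\theta_u-s[W]$ is a positive current, and Theorem~\ref{thm:vol} gives
\begin{equation}\label{eq:limitmass}
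\int_U\theta_u^n\leq\vol(\alpha-s\{W\}).
\end{equation}

On $U$ we have $\theta+\omega_2+\ddc g_\delta=\Omega_\delta>0$. So (BT3) and (BT4) give
\[
\theta_{u_\delta}^n\leq\mathbf 1_{\{u_\delta=g_\delta\}}(\theta+\omega_2+\ddc u_\delta)^n\leq\Omega_\delta^n\qquad\text{on }U.
\]
Hence $\Omega_\delta^n-\theta_{u_\delta}^n$ is a positive measure on $U$, of total mass $\beta^n-\vol(\alpha)$. By (BT1), it converges weakly on $U$ to $(\omega_1-s\eta_W)^n-\theta_u^n$. The total mass of positive measures cannot increase in a weak limit, so
\[
(\beta-s\{W\})^n-\int_U\theta_u^n\leq\beta^n-\vol(\alpha).
\]
Together with \eqref{eq:limitmass}, this proves \eqref{eq:diamond}.
\end{proof}

Now let $n\geq1$, and fix $\varphi\in\cA(X,\theta)$ with $\int_X\theta_\varphi^n>0$. Write $Y=Y_1$ and $t_0=\nu(\varphi,Y)$. For $t\geq t_0$ put
\[
\cP_t\coloneqq\{u\in\PSH(X,\theta):u\preceq\varphi,\ \nu(u,Y)\geq t\},\qquad
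\mu(t)\coloneqq\sup_{u\in\cP_t}\int_X\theta_u^n .
\]
Let $\pi\colon Z\to X$ be any resolution of $\varphi$, let $W$ be the strict transform of $Y$, and put $G_t\coloneqq D_\varphi+(t-t_0)W$. By Siu's theorem, a $\theta$-psh function $u$ lies in $\cP_t$ exactly when $\pi^*\theta_u\geq[G_t]$. So $u\mapsto\pi^*\theta_u-[G_t]$ maps $\cP_t$ onto the set of closed positive currents in $\pi^*\{\theta\}-\{G_t\}$, and
\begin{equation}\label{eq:mu}
\mu(t)=\vol(\pi^*\{\theta\}-\{G_t\}).
\end{equation}

The function $\mu$ is non-increasing and $\mu(t_0)>0$. It vanishes for large $t$, since the class in \eqref{eq:mu} is then not pseudoeffective. By Theorem~\ref{thm:vol} it is continuous, and $\mu^{1/n}$ is concave up to the first zero $t_1$ of $\mu$. In particular $\mu$ is locally Lipschitz on $(t_0,t_1)$, and
\begin{equation}\label{eq:FTC}
\int_X\theta_\varphi^n\leq\mu(t_0)=\int_{t_0}^{t_1}-\mu'(t)\,\mathrm dt .
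\end{equation}

\begin{proposition}\label{prop:slope}
Suppose that $\mu$ is differentiable at $t\in(t_0,t_1)$. Let $\sigma\in(0,1)$ and $\theta'\coloneqq\theta-t\eta_Y+\sigma\omega$. Then there is $\psi\in\cH(X,\theta')$ with $\psi|_Y\not\equiv-\infty$ such that
\[
\psi+t\rho_Y\preceq(1-\sigma)\varphi,\qquad-\mu'(t)\leq n\int_Y(\theta'_\psi|_Y)^{n-1}.
\]
\end{proposition}

\begin{proof}
The class in \eqref{eq:mu} is big. A current with minimal singularities in it corresponds to a least singular element $V$ of $\cP_t$. Some convex combination of $V$ and $\varphi$ has Lelong number exactly $t$ along $Y$. It lies in $\cP_t$, so it is more singular than $V$. Hence $\nu(V,Y)=t$. Let $\psi$ be given by Lemma~\ref{lem:reg}. Only the bound on $\mu'(t)$ remains to be proved.

Choose $\pi$ so that it resolves both $\varphi$ and $\psi$, and so that $W$ is smooth. Put
\[
G\coloneqq D_\psi+t\,\pi^*Y,\qquad F\coloneqq\max\{G,G_t\}-G,
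\]
where the maximum is taken coefficient by coefficient. Both $G$ and $G_t$ have coefficient $t$ along $W$. So $W\not\subset\supp F$, and $\max\{G,G_{t+s}\}=G+F+sW$ for $s\geq0$.

Every $u\in\cP_{t+s}$ satisfies $u\preceq V\preceq\psi+t\rho_Y$, and hence $\pi^*\theta_u\geq[G]$. Thus a $\theta$-psh function $u$ lies in $\cP_{t+s}$ exactly when $\pi^*\theta_u\geq[G+F+sW]$. As in \eqref{eq:mu}, we get
\[
\mu(t+s)=\vol(\alpha-s\{W\})\quad\text{for }s\geq0,\qquad\text{where }\alpha\coloneqq\pi^*\{\theta\}-\{G+F\}.
\]
The class $\alpha$ is big because $\mu(t)>0$.

The positive current $B\coloneqq\pi^*\theta'_\psi-[D_\psi]$ has locally bounded potentials, so its class $\beta$ is nef. The class $\beta-\alpha-\{F\}=\sigma\pi^*\{\omega\}$ is nef too. By Lemma~\ref{lem:slope},
\[
-\mu'(t)\leq n\,\beta^{n-1}\cdot\{W\}=n\int_W(B|_W)^{n-1}=n\int_Y(\theta'_\psi|_Y)^{n-1}.
\]
The last equality holds because $W\not\subset\supp D_\psi$, so that $\pi$ identifies $B|_W$ with $\theta'_\psi|_Y$ over a dense Zariski open subset of $Y$.
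\end{proof}

\begin{lemma}\label{lem:induction}
For $n\geq1$, Property $L_{n-1}$ implies Property $L_n$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cA(X,\theta)$ and $\varepsilon\in(0,1)$. We may assume that $\int_X\theta_\varphi^n>0$, and we use the notation above. Fix $t\in(t_0,t_1)$ at which $\mu$ is differentiable. By \eqref{eq:FTC} and Fubini's theorem, it suffices to show that the slice
\[
S_t\coloneqq\{y\in\RR^{n-1}:(t,y)\in\Delta_\varepsilon(\theta;\varphi)\}
\]
satisfies $n!\vol_{\RR^{n-1}}(S_t)\geq-\mu'(t)$.

Choose $C\geq1$ with $\theta-t\eta_Y\geq-C\omega$, and a rational $\sigma>0$ with $(C+3)\sigma\leq\varepsilon$. Let $\theta'$ and $\psi$ be as in Proposition~\ref{prop:slope}. Equip $Y$ with the form $\omega|_Y$ and the flag $Y_1\supset\dots\supset Y_n$. We claim that
\begin{equation}\label{eq:inclusion}
\Delta_\sigma(\theta'|_Y;\psi|_Y)\subseteq S_t .
\end{equation}

Let $v\in\cH(Y,(\theta'+\sigma\omega)|_Y)$ with $v\preceq(1-\sigma)\psi|_Y$. Since $\theta'\geq-C\omega$, we have $(1-\sigma)\psi\in\cH(X,\theta'+C\sigma\omega)$. Apply Theorem~\ref{thm:ext} to the form $\theta'+C\sigma\omega$ and the potentials $(1-\sigma)\psi$ and $v$, with $\sigma$ in place of $\varepsilon$. We obtain
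\[
u\in\cH(X,\theta-t\eta_Y+(C+2)\sigma\omega),\qquad u|_Y=v,\qquad u\preceq(1-\sigma)^2\psi .
\]
For rational $t'>t$ close to $t$, the function $u+t'\rho_Y$ belongs to $\cH(X,\theta+\varepsilon\omega)$, and
\[
u+t'\rho_Y\preceq(1-\sigma)^2(\psi+t\rho_Y)\preceq(1-\sigma)^3\varphi\preceq(1-\varepsilon)\varphi .
\]
So its valuation vector $(t',\nu(v))$ lies in the closed set $\Delta_\varepsilon(\theta;\varphi)$. Letting $t'\searrow t$ gives $\nu(v)\in S_t$. Since $S_t$ is closed, this proves \eqref{eq:inclusion}.

Combining \eqref{eq:inclusion}, Property $L_{n-1}$ and Proposition~\ref{prop:slope}, we conclude that
\[
n!\vol_{\RR^{n-1}}(S_t)\geq n\int_Y(\theta'_\psi|_Y)^{n-1}\geq-\mu'(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Property $L_0$ holds, so $L_n$ holds for all $n$ by Lemma~\ref{lem:induction}. Lemma~\ref{lem:lower} then gives $n!\vol_{\RR^n}(\Delta(\xi))\geq\vol(\xi)$. The opposite inequality is Proposition~\ref{prop:upper}.
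\end{proof}

A closed convex set of finite positive measure is compact and has interior points. So the proof also shows that $\Delta(\xi)$ is a convex body when $\xi$ is big.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Adding a K\"ahler form to a current does not change its valuation vector, so the sets $\Delta(\xi+\varepsilon\{\omega\})$ decrease as $\varepsilon\searrow0$. By Theorem~\ref{thm:main}, their intersection has measure $\lim_{\varepsilon\searrow0}\vol(\xi+\varepsilon\{\omega\})/n!$. By continuity of the volume, this is $\vol(\xi)/n!$.
\end{proof}

\end{document}
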